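\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\bs{\backslash}
\def\m{^{-1}}
\def\eps{\varepsilon}
\def\F{\mathbb F_2}
\def\aut{\operatorname{Aut}}
\def\inn{\operatorname{Inn}}

\begin{document}
\title[Small Buchsteiner loops]
{Buchsteiner loops: a symmetry of associators and the least orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'apal and Kinyon proved that a Buchsteiner loop has at least $32$ elements
if it is not conjugacy closed, and at least $64$ elements if some square lies
outside the nucleus. We derive both bounds from one observation: the commutator
$[[x,y,z],w]$ is symmetric in its four variables. The same argument yields
their description of the extremal loops of order $32$. We also give a one-line
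formula for a Buchsteiner loop of order $128$ and nilpotency class three whose
inner mappings commute.
\end{abstract}

\maketitle

A loop $Q$ is named after Buchsteiner \cite{hhb} if the identity
$$x\bs(xy\cdot z)=(y\cdot zx)/x$$
holds in it. Such a loop is \emph{proper} if it is not conjugacy closed (CC),
that is, if it violates one of the laws
$$x\cdot yz=((xy)/x)\cdot xz\quad\text{and}\quad zy\cdot x=zx\cdot(x\bs(yx)).$$
The theory rests on a theorem of Cs\"org\H o, Dr\'apal and Kinyon \cite{cdk}:
\emph{the nucleus $N$ of a Buchsteiner loop $Q$ is a normal subloop, and $Q/N$
is an abelian group}. This is the only result on Buchsteiner loops that our
proofs assume, and it is the starting point of \cite{dk} as well.

Dr\'apal and Kinyon \cite{dk} showed that $|Q|\ge32$ if $Q$ is proper, and that
$|Q|\ge64$ if $Q/N$ is not boolean (of exponent at most two). They also
described the proper loops of order $32$ and obtained all of them by doubling
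loops of order $16$. The bound $64$ is attained by an example in \cite{cdk}.
The proof in \cite{dk} builds an extensive calculus of associators in three
variables, reduces to loops with two or three generators, and then distinguishes
cases by the orders of particular associators.

We replace these steps by the fact that $[[x,y,z],w]$ does not depend on the
order of $x,y,z,w$. For CC loops this follows from identities of Kinyon and
Kunen \cite[\S2]{kk}. For Buchsteiner loops the rule that exchanges $w$ with one
argument is recorded, in another form, in the introduction of \cite{dk}. Our
contribution is to combine the three exchange rules and to apply the resulting
symmetry to the action of $Q/N$ on the associators. This action has to be large
when $Q/N$ is not boolean, and it has to be trivial when $Q/N$ is boolean and
$|N|=4$.

Section~\ref{s1} establishes the symmetry, and Sections~\ref{s2} and~\ref{s3}
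deduce the two bounds (Theorem~\ref{bounds}). Section~\ref{s4} treats the
doubling construction of \cite{dk}, only in the case that is needed for order
$32$. In Section~\ref{s5} we recover the structure theorem
\cite[Theorem~6.3]{dk} and show that doubling gives all proper loops of that
order.

The first loop of nilpotency class three with an abelian inner mapping group is
due to Cs\"org\H o \cite{cs}, and a Buchsteiner loop of order $128$ with these
properties appears in \cite{dk}. Section~\ref{s6} presents a simpler one. Here,
and in Section~\ref{s4}, we alter products by a central involution, a method
taken from Dr\'apal and Vojt\v echovsk\'y \cite{dv}.

\section{A symmetry of associators}\label{s1}

In Sections~\ref{s1}--\ref{s3}, $Q$ is a Buchsteiner loop with nucleus $N$, and
$G=Q/N$. Commutators and associators are defined by
$$xy=yx\cdot[x,y]\quad\text{and}\quad xy\cdot z=(x\cdot yz)[x,y,z].$$
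They lie in $N$, because $G$ is an abelian group. For $n\in N$ define $n^x\in N$
by $nx=xn^x$. Then $n\mapsto n^x$ is an automorphism of $N$, and
$(n^x)^y=n^{xy}$. Hence $G$ acts on the abelian group $Z(N)$, \emph{which we
write additively}. For $n\in Z(N)$ we have $[n,x]=n^x-n$, and $n$ belongs to the
center $Z(Q)$ exactly when $G$ fixes it.

The first lemma is known \cite{cdk,kkp,kk}. We include the standard arguments,
writing $L_x$ and $R_x$ for the left and right translations.

\begin{lem}\label{basic}
Let $x,y,z,w\in Q$.
\begin{enumerate}
\item[(i)] $[x,y,z]$ lies in $Z(N)$ and depends only on $xN$, $yN$ and $zN$.
\item[(ii)] $[x,y,z]^x=-[y,z,x]$.
\item[(iii)] $[x,y,zw]=[x,y,z]^w+[x,y,w]$, and the same rule holds in the first
and in the second argument.
\item[(iv)] $Q$ is a CC loop if and only if its associators are invariant under
all permutations of their arguments.
\end{enumerate}
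\end{lem}

\begin{proof}
(i) For $n\in N$ the definition gives
\begin{gather*}
[nx,y,z]=[x,y,z],\qquad [xn,y,z]=[x,ny,z],\\
[x,yn,z]=[x,y,nz],\qquad [x,y,zn]=n\m[x,y,z]n.
\end{gather*}
Since $N$ is normal, the first three equalities show, one argument after
another, that only the cosets matter. The fourth then shows that $[x,y,z]$
commutes with $n$.

(ii) The left side of the Buchsteiner law is $yz\cdot[x,y,z]$. Multiplying the
law on the right by $x$ gives $(yz\cdot x)[x,y,z]^x=y\cdot zx$.

(iii) The law says that $B_x=(L_x,R_x\m,L_xR_x\m)$ is an autotopism. Thus
$B_{xy}\m B_xB_y=(\alpha,\beta,\gamma)$ satisfies
$\alpha(u)\beta(v)=\gamma(uv)$ for all $u,v\in Q$. Here
$\alpha(z)=z[x,y,z]\m$, and $n=\beta(1)$ lies in $N$ because $G$ is a group.
Setting $u=1$ and $v=1$ in turn, we get $\gamma=\beta=R_n\alpha$. Hence $\alpha$
is an automorphism, and $\alpha(zw)=\alpha(z)\alpha(w)$ is the stated rule. As
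$G$ is abelian, the equality $[x,y,z]=-[z,x,y]^z$ carries the rule from the
third argument to the second, and from the second to the first.

(iv) The elements $y'=(xy)/x$ and $y''=x\bs(yx)$ lie in $yN$. By (i),
$$(y'\cdot xz)[y,x,z]=xy\cdot z=(x\cdot yz)[x,y,z]\quad\text{and}\quad
zx\cdot y''=(z\cdot yx)[z,x,y].$$
The two CC laws are therefore equivalent to $[y,x,z]=[x,y,z]$ and
$[z,x,y]=[z,y,x]$, respectively.
\end{proof}

By (ii), $x\in N$ as soon as $[x,y,z]=0$ for all $y,z\in Q$. By (iii), the
subgroup $A=A(Q)$ of $Z(N)$ generated by the associators is $G$-invariant. It is
thus normal in $Q$, and is the least normal subloop whose factor is a group.

\begin{lem}\label{sym}
The element $[[x,y,z],w]$ is invariant under all permutations of $x,y,z,w$.
\end{lem}

\begin{proof}
Lemma~\ref{basic}(iii) can be written as
\begin{align*}
[[x,y,z],w]&=[xw,y,z]-[x,y,z]-[w,y,z]\\
&=[x,yw,z]-[x,y,z]-[x,w,z]\\
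&=[x,y,zw]-[x,y,z]-[x,y,w].
\end{align*}
Since $G$ is abelian, the three right sides are unchanged when $w$ is exchanged
with $x$, $y$ and $z$, respectively. These transpositions generate the symmetric
group.
\end{proof}

\begin{cor}\label{cent}
Let $x,y,z\in Q$.
\begin{enumerate}
\item[(i)] If $[x,y,z]\in Z(Q)$, then $[x,y,z]=[y,z,x]$ and $2[x,y,z]=0$.
\item[(ii)] Permuting the arguments changes $[x,y,z]$ by an element of $Z(Q)$.
\item[(iii)] $[x^2,y,z]=[x,y,z]-[y,z,x]$ is central and of order at most two.
\end{enumerate}
Consequently the exponent of $G$ divides four, and $G$ is boolean if and only if
all associators are invariant under cyclic shifts.
\end{cor}

\begin{proof}
If $a=[x,y,z]$ is central, three applications of Lemma~\ref{basic}(ii) give
$[y,z,x]=-a$, $[z,x,y]=a$ and $a=-a$. This is (i). By Lemma~\ref{sym}, the
difference of two associators as in (ii) commutes with every $w$. Next,
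$[x^2,y,z]=[x,y,z]^x+[x,y,z]=[x,y,z]-[y,z,x]$, so that (iii) follows from (ii)
and (i). Finally, $[x^2x^2,y,z]=2[x^2,y,z]=0$.
\end{proof}

Point (ii) amounts to a theorem of Cs\"org\H o and Dr\'apal, by which $Q/Z(Q)$ is
a CC loop (see \cite[Theorem~11.1]{cdk}). It is asked in \cite[\S2]{dk} whether
this centrality can be obtained from the associator identities alone. The proof
above does so.

\section{Squares outside the nucleus}\label{s2}

\begin{prop}\label{nonbool}
If $G$ is not boolean, then $|G|\ge8$ and $|A|\ge8$.
\end{prop}

\begin{proof}
Choose $x,y,z$ such that $c=[x^2,y,z]\ne0$. Then $c$ is an involution, and $xN$
has order four. We have $[x^2,x,x]=0$ by Corollary~\ref{cent}(iii). If $xN$
generated $G$, Lemma~\ref{basic}(iii) would give $c=0$. Hence $|G|\ge8$.

As $[x,y,z]-[y,z,x]=c\ne0$, the associator $[x,y,z]$ is not central, by
Corollary~\ref{cent}(i). So there is $w\in Q$ with
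$$0\ne[[x,y,z],w]=[[x,w,z],y]=[[x,y,w],z],$$
and both $y$ and $z$ act nontrivially on $A$. The same is true of $yz$, since
$$[y,z,x]^{yz}=-[z,x,y]^z=[x,y,z]\ne[y,z,x].$$
The image of $G$ in $\aut A$ is therefore a $2$-group with more than two
elements.

Suppose that $|A|<8$. Then $4$ divides $|\aut A|$. But $A$ contains the
involution $c$, so it is one of $C_2$, $C_4$, $C_2\times C_2$ and $C_6$. These
groups have $1$, $2$, $6$ and $2$ automorphisms, a contradiction.
\end{proof}

\section{Commutators and the lower bounds}\label{s3}

Put $\delta(x,y,z)=[x,y,z]-[y,x,z]$. Formula \eqref{comm} below is a case of a
commutator formula from \cite{cdk}. Formula \eqref{jac} is a loop analogue of the
Akivis identity for nonassociative algebras.

\begin{lem}\label{delta}
Suppose that $G$ is boolean. Then $\delta$ is an alternating trilinear mapping on
the $\F$-space $G$, with values in $\{a\in Z(Q);\ 2a=0\}$. It vanishes if and
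only if $Q$ is a CC loop. If $N$ is abelian, then
\begin{align}
[xy,z]&=[x,z]^y+[y,z]+2[x,y,z]-[y,x,z],\label{comm}\\
\delta(x,y,z)&=[[x,y],z]+[[y,z],x]+[[z,x],y].\label{jac}
\end{align}
\end{lem}

\begin{proof}
By Corollary~\ref{cent}, the values of $\delta$ are central, and both the
associator and $\delta$ are invariant under cyclic shifts. Lemma~\ref{basic}(iii)
now gives $\delta(x,y,zw)=\delta(x,y,z)+\delta(x,y,w)$. Thus $\delta$ is additive
in each argument, and $2\delta(x,y,z)=\delta(x,y,z^2)=0$. It is alternating
because $\delta(x,x,z)=0$. The claim about CC loops is Lemma~\ref{basic}(iv).

Let $N$ be abelian. In the sequence
$$xy\cdot z,\quad x\cdot yz,\quad x\cdot zy,\quad xz\cdot y,\quad zx\cdot y,
\quad z\cdot xy$$
each term is the next one multiplied on the right by $[x,y,z]$, $[y,z]$,
$-[x,z,y]$, $[x,z]^y$ and $[z,x,y]$, respectively. The sum of these elements is
$[xy,z]$, and cyclic invariance gives \eqref{comm}. Exchange $x$ and $y$ in
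\eqref{comm} and subtract:
$$[xy,z]-[yx,z]=[[x,z],y]-[[y,z],x]+3\delta(x,y,z).$$
For $p\in Q$ and $n\in N$ we have $pn\cdot z=pz\cdot n^z$, whence
$[pn,z]=[p,z]+[n,z]$. Taking $p=yx$ and $n=[x,y]$ shows that the left side above
is $[[x,y],z]$. Since $3\delta=\delta$ and $[z,x]=-[x,z]$, we obtain
\eqref{jac}.
\end{proof}

\begin{prop}\label{small}
Let $Q$ be proper and $|Q|<64$. Then $G$ is boolean of order $8$, $|N|=4$, and
$A=Z(Q)$ has order $2$.
\end{prop}

\begin{proof}
The group $G$ is boolean, by Proposition~\ref{nonbool}. It carries the nonzero
alternating trilinear mapping $\delta$, so $|G|\ge8$ and $|N|<8$. Let $c$ be a
nonzero value of $\delta$. Then $C=\{0,c\}$ is central and $N/C$ has at most three
elements. Hence $N$ is abelian, of order $2$, $4$ or $6$. By \eqref{jac}, $c$ is
a sum of elements $n^w-n$, where $n\in N$ and $w\in Q$.

If $|N|$ is $2$ or $6$, then $n^w=\pm n$, and $c$ lies in the group $2N$ of odd
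order. This is impossible. Therefore $|N|=4$ and $|G|=8$, and $G$ acts
nontrivially on $N$. In particular, $Z(Q)=C$.

Write $n\mapsto\bar n$ for the homomorphism $N\to\F$ with kernel $C$. The only
nontrivial automorphism of $N$ that fixes $c$ is $n\mapsto n+\bar nc$. Thus there
is a nonzero homomorphism $\chi:G\to\F$ such that
\begin{equation}\label{chi}
[n,w]=\bar n\,\chi(w)\,c\quad\text{for all }n\in N\text{ and }w\in Q.
\end{equation}
Lemma~\ref{sym} now says that $\overline{[x,y,z]}\,\chi(w)$ is symmetric in its
four variables. Choose $t$ with $\chi(t)=1$, and exchange $t$ with each argument
in turn:
$$\overline{[x,y,z]}=\overline{[t,y,z]}\,\chi(x)
=\overline{[t,t,z]}\,\chi(x)\chi(y)
=\overline{[t,t,t]}\,\chi(x)\chi(y)\chi(z).$$
But $[t,t,t]=[t^2,t]$ by definition, and this lies in $C$ by \eqref{chi}, as
$t^2\in N$. So all associators lie in $C$, and $A=C$.
\end{proof}

Propositions~\ref{nonbool} and~\ref{small} together give the bounds.

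\begin{thm}\label{bounds}
Let $Q$ be a Buchsteiner loop. If $Q$ is not conjugacy closed, then $|Q|=32$ or
$|Q|\ge64$. If $x^2\notin N$ for some $x\in Q$, then $|Q|\ge64$, and equality
forces $Q/N\cong C_4\times C_2$ and $|A(Q)|=8$.\qed
\end{thm}

\section{Central modifications and doubling}\label{s4}

In this section $C$ is a central subgroup of order two, identified with $\F$.

\begin{lem}\label{mod}
Let $P$ be a loop such that $P/C$ is a group.
\begin{enumerate}
\item[(i)] $P$ is a Buchsteiner loop if and only if $[x,y,z]=[y,z,x]$ for all
$x,y,z\in P$.
\item[(ii)] Let $\theta:P\times P\to C$ depend only on cosets modulo $C$, and let
$\theta(1,x)=\theta(x,1)=0$. Then $x*y=xy\cdot\theta(x,y)$ defines a loop in
which $C$ is central. Its associator is $[x,y,z]+\partial\theta(x,y,z)$, where
$$\partial\theta(x,y,z)=\theta(x,y)+\theta(xy,z)+\theta(y,z)+\theta(x,yz).$$
\end{enumerate}
\end{lem}

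\begin{proof}
The two sides of the Buchsteiner law are $yz\cdot[x,y,z]$ and $yz\cdot[y,z,x]$,
which proves (i). In an equation $x*y=t$, any two of $x,y,t$ determine all three
cosets modulo $C$. They thus determine $\theta(x,y)$, and then the third element.
For $a\in C$ we have $a*x=x*a=xa$ and $xa*y=x*ya=(x*y)a$, so $C$ remains central.
Expanding $(x*y)*z$ and $x*(y*z)$ gives the associator.
\end{proof}

Let $\ell:P\to\F$ be a homomorphism, $q:P\to\F$ a mapping, and $T:P^3\to\F$ a
mapping additive in each argument. Substitution into the definition of $\partial$
gives three rules:
\begin{equation}\label{rules}
\begin{array}{l|l}
\theta(x,y)&\partial\theta(x,y,z)\\ \hline
T(x,x,y)&T(x,y,z)+T(y,x,z)\\
T(x,y,y)&T(x,y,z)+T(x,z,y)\\
q(x)\ell(y)&(q(xy)+q(x)+q(y))\,\ell(z)
\end{array}
\end{equation}

Now let $K$ be a Buchsteiner loop such that $K/C$ is a group. Let $d\in Z(K)$, and
let $q:K\to C$ be constant on cosets of $C$. Put $g(u,v)=q(vu)+q(u)+q(v)$. Call
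$(d,q)$ \emph{admissible} if $g$ is additive in each argument and $g(u,d)=0$ for
all $u\in K$. Then also $g(d,u)=0$ and $q(1)=g(1,1)=0$. For an admissible pair
and a new symbol $z$, the \emph{double} $K[d,q]$ is the set $K\cup zK$ with the
operation
\begin{equation}\label{double}
\begin{aligned}
u*v&=uv,& u*zv&=z(uv)\,(q(u)+g(u,v)+g(v,u)),\\
zu*v&=z(uv)\,g(u,v),\quad& zu*zv&=d(uv)\,(q(u)+g(v,u)).
\end{aligned}
\end{equation}
This is the construction of \cite[\S5]{dk} in the case where $d$ is central and
the associators of $K$ lie in $C$.

\begin{prop}\label{dbl}
The double $K[d,q]$ is a Buchsteiner loop. If $K$ is a CC loop, then $K[d,q]$ is
proper if and only if $g$ is not symmetric.
\end{prop}

\begin{proof}
Adjoin to $K$ a central element $z$ with $z^2=d$. That is, form
$P=(K\times\langle z\rangle)/\langle(d\m,z^2)\rangle$, with $\langle z\rangle$
infinite cyclic. Then $P=K\cup zK$, and factors $z$ do not affect its associators.
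Let $\eps:P\to\F$ be the homomorphism with kernel $K$, and extend $q$ and $g$ to
$P$ by ignoring the factor $z$. By admissibility, $g$ stays additive in each
argument, and
$$q(xy)+q(x)+q(y)=g(y,x)+\eps(x)\eps(y)q(d).$$
The operation \eqref{double} is the modification of $P$ by
$$\theta(x,y)=\eps(x)g(x,y)+(g(x,y)+g(y,x))\eps(y)+q(x)\eps(y).$$
Applying the three rules \eqref{rules} to the three summands, we obtain
$$\partial\theta(x,y,t)=\eps(x)g(y,t)+\eps(y)g(t,x)+\eps(t)g(x,y)
+\eps(x)\eps(y)\eps(t)q(d).$$
This is cyclically invariant, so $K[d,q]$ is a Buchsteiner loop by
Lemma~\ref{mod}. It is a symmetric function if $g$ is symmetric, and the converse
follows from $\partial\theta(u,v,z)=g(u,v)$, $u,v\in K$. It remains to use
Lemma~\ref{basic}(iv).
\end{proof}

\section{The proper loops of order 32}\label{s5}

Let $Z_2(Q)$ denote the preimage in $Q$ of the center of $Q/Z(Q)$. The subloop
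$K$ below is the centralizer of $N$, as it is in \cite{dk}.

\begin{thm}\label{structure}
Let $Q$ be a proper Buchsteiner loop of order $32$. Then
$1<A(Q)=Z(Q)<N<Z_2(Q)$ and $|Z_2(Q)|=8$. Exactly one subloop $K$ of index two
satisfies $Z(K)=N$. This subloop is power associative and conjugacy closed,
$KZ_2(Q)=Q$, $K\cap Z_2(Q)=N$, and the group $K/A(Q)$ is not commutative.
\end{thm}

\begin{proof}
We keep the notation of the proof of Proposition~\ref{small}. In the group $Q/C$
the subgroup $N/C$ is central and contains all commutators. Hence
$b(x,y)=\overline{[x,y]}$ is an alternating bilinear form on $G$, with radical
$Z_2(Q)/N$. By \eqref{jac} and \eqref{chi},
$$\delta(x,y,z)=\bigl(b(x,y)\chi(z)+b(y,z)\chi(x)+b(z,x)\chi(y)\bigr)c.$$
So $b\ne0$, and the radical of $b$ in the three-dimensional space $G$ is a line.
Thus $|Z_2(Q)|=8$. Take $z\in Z_2(Q)\setminus N$ and complete $zN$ to a basis
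$xN,yN,zN$. As $\delta$ is alternating and nonzero,
$0\ne\delta(x,y,z)=b(x,y)\chi(z)c$. Therefore $\chi(z)=1$.

Put $K=\{u\in Q;\ \chi(u)=0\}$. Then $K/N$ is a complement to the radical. This
means that $KZ_2(Q)=Q$ and $K\cap Z_2(Q)=N$, and that $b$ is nondegenerate on
$K/N$. It follows that $K/C$ is not commutative and that $Z(K)\le N$. By
\eqref{chi}, $K$ consists of the elements that commute with all of $N$. Hence
$Z(K)=N$, and every subloop with center $N$ lies in $K$, which gives uniqueness.

The loop $K$ is conjugacy closed by Theorem~\ref{bounds}, since $|K|=16$. If
$u\in K$, then $[u,u,u]=[u^2,u]=0$. So the subloop $N\cup uN$ is a group, and $K$
is power associative.
\end{proof}

\begin{thm}\label{all}
Up to isomorphism, the proper Buchsteiner loops of order $32$ are exactly the
doubles $K[d,q]$ in which $|K|=16$ and $g$ is not symmetric. Such loops exist.
\end{thm}

\begin{proof}
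These doubles are proper, by Theorem~\ref{bounds} and Proposition~\ref{dbl}.

Conversely, let $Q$, $K$ and $z$ be as in the preceding proof. The associators
of $Q$ lie in $C$, so they are additive in each argument and cyclically
invariant. Put $d=z^2\in N=Z(K)$, and $q(u)=[u,z]\in C$ for $u\in K$. Formula
\eqref{comm} gives $g(u,v)=[u,v,z]$, and so $(d,q)$ is admissible. It also gives
$[z,z,u]=[d,u]=0$ for $u\in K$. Hence, for $u,v\in K$,
\begin{align*}
zu\cdot v&=(z\cdot uv)[z,u,v]=(z\cdot uv)\,g(u,v),\\
u\cdot zv&=(uz\cdot v)[u,z,v]=(zu\cdot v)(q(u)+g(v,u)),\\
zu\cdot zv&=(uz\cdot zv)\,q(u)=(u\cdot dv)(q(u)+[u,z,zv]+[z,z,v])\\
&=(d\cdot uv)(q(u)+g(v,u)).
\end{align*}
These are the rules \eqref{double}. Thus $Q\cong K[d,q]$, and $g$ is not symmetric
by Proposition~\ref{dbl}.

For an example, let $K$ be the group on $\F^4$ with
$$uv=(u_1+v_1,\ u_2+v_2,\ u_3+v_3+u_1v_2,\ u_4+v_4).$$
Let $C$ be the last coordinate, $d$ the unit, and $q(u)=u_3$. Then
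$g(u,v)=v_1u_2$ is additive in each argument and is not symmetric.
\end{proof}

\section{An example of order 128}\label{s6}

On $V=\F^3$ put $\langle s,v\rangle=\sum s_iv_i$ and
$u\circ v=(u_2v_3,u_3v_1,u_1v_2)$. Let $Q$ be the set $V\times V\times\F$ with the
product
$$(u,s,a)(v,t,b)=(u+v,\ s+t+u\circ v,\ a+b+\langle s,v\rangle).$$
Write $\inn Q$ for the inner mapping group, and $Q'$ for the least normal subloop
whose factor is an abelian group.

\begin{prop}
The loop $Q$ is a proper Buchsteiner loop of nilpotency class three, and $\inn Q$
is abelian. Moreover, $N=Q'=Z_2(Q)=0\times V\times\F$, and
$Z(Q)=A(Q)=0\times0\times\F$.
\end{prop}

\begin{proof}
Put $C=0\times0\times\F$. Without the term $\langle s,v\rangle$ the product
defines a group, because $\circ$ is bilinear. So $Q$ is a modification as in
Lemma~\ref{mod}. Let $x,y,z\in Q$ have first components $u,v,w$. The last rule of
\eqref{rules}, applied to each summand $s_iv_i$, gives
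$$[x,y,z]=\langle u\circ v,w\rangle=u_1v_2w_3+u_2v_3w_1+u_3v_1w_2.$$
This is cyclically invariant but not symmetric. Hence $Q$ is a proper Buchsteiner
loop with $A(Q)=C$ and with the boolean nucleus $N=0\times V\times\F$.

For $n=(0,s,a)$ we have $[n,y]=\langle s,v\rangle\in C$, so $Z(Q)=C$. The middle
component of $[x,y]$ is the vector product $u\circ v+v\circ u=u\times v$.
Therefore $Z_2(Q)=Q'=N$, the class is three, and
$$[[x,y],z]=\langle u\times v,w\rangle=\det(u,v,w).$$
Over $\F$ the determinant is symmetric in $u,v,w$.

As in every loop \cite{br}, $\inn Q$ is generated by the mappings
$L_{xy}\m L_xL_y$, $R_{yx}\m R_xR_y$ and $U_x=L_x\m R_x$. They send $z$ to
$z[x,y,z]$, $z[z,y,x]$ and $z[z,x]$, respectively. Those of the first two kinds
multiply $z$ by an element of $C$ that depends only on $zN$. They are central in
$\inn Q$, since every inner mapping preserves each coset of $N$ and commutes with
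multiplication by elements of $C$. Finally, $U_x(zn)=U_x(z)n^x$ for $n\in N$, and
so
$$U_xU_y(z)=z\bigl([z,x]+[z,y]+[[z,y],x]\bigr).$$
The right side is symmetric in $x$ and $y$.
\end{proof}

This loop is not isomorphic to the example of \cite{dk}, whose nucleus is
$C_4\times C_2\times C_2$.

\end{document}
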